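# Absence of localization in Stark and mirror-symmetric spin chains without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the interacting Stark chain and the symmetrized many-body localization chain transport spin at infinite times and zero total magnetization. Kloss, Halimeh, Lazarides and Bar Lev derived this from a nondegeneracy assumption, which they tested numerically on short chains. We remove the assumption. For a purely linear field and almost all couplings, the degenerate levels have weight at most $\exp(-cL/\ln^2L)$ at every temperature. For the symmetrized disordered chain, and for two mirror-image Anderson insulators joined by one interacting bond, the spectrum is almost surely nondegenerate at every nonzero interaction. We also extend the transport result to all excitation sites and to finite temperatures.

*Introduction.*—Strong disorder can prevent an interacting quantum chain from relaxing, a phenomenon known as many-body localization (MBL) [1]. A strong linear field was proposed to have the same effect in clean chains [2], and long-lived memory has been seen in tilted systems [3]. Rigorous results for the interacting Stark chain include spectral localization [4] and dynamical bounds [5]. Both concern a fixed number of particles.

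At finite density, the closest result is that of Kloss, Halimeh, Lazarides and Bar Lev [6]. They consider chains of length $L$ that conserve magnetization and are invariant under a reflection combined with a spin flip. If the spectrum is nondegenerate, an infinite-temperature excitation created within about $\sqrt L$ sites of the center reaches a mean-squared displacement (MSD) of order $L^2$. For the Stark and symmetrized disordered chains, their evidence for nondegeneracy is numerical, with $L\le19$. Their evidence for other sites and energy densities is also numerical.

Nondegeneracy is the only hypothesis of Ref. [6] that separates these chains from their localized noninteracting limits. The usual way to prove it is to find one solvable member of the family with a simple spectrum [7,8]. Here the free-fermion and Ising limits are both massively degenerate, and generic symmetry-breaking fields [9] are not allowed. Moreover, exponential degeneracies can survive interactions in reflection-symmetric chains [10].

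In this Letter we prove the required spectral statements for all three models of Ref. [6]. Their delocalization thereby becomes unconditional.

*General argument.*—We take $L=2n$ spins $1/2$ on the sites $\pm x_k$, where $x_k=k-\frac12$ and $1\le k\le n$. We call $\{\pm x_k\}$ the $k$-th *rung* and put $\hat d_k=S^z_{x_k}-S^z_{-x_k}$. With open boundaries,

$$H=H_0+\Delta V,\qquad H_0=\frac J2\sum_x\left(S_x^+S_{x+1}^-+S_x^-S_{x+1}^+\right)+\sum_{k=1}^nh_k\hat d_k. \tag{1}$$

The three models are:

- **(a)** The Stark chain: $V=\sum_xS^z_xS^z_{x+1}$ and $h_k=\gamma x_k$, with $\gamma\ne0$.
- **(b)** The symmetrized MBL chain: the same $V$, with arbitrary $h\in\mathbb R^n$.
- **(c)** Two coupled Anderson insulators: $V=S^z_{-1/2}S^z_{1/2}$, with arbitrary $h\in\mathbb R^n$.

Each commutes with the operator $P$ that reflects the chain and flips all spins. We work at zero magnetization and write $\langle\cdot\rangle_\beta$ for the Gibbs state in that sector. An overline denotes the infinite-time average.

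Let $\Pi$ project onto the degenerate levels, and let $w_\beta=\langle\Pi\rangle_\beta$. A nondegenerate eigenstate has definite parity. Hence $POP=-O$ implies $\overline O=\Pi\overline O$, and for every operator $X$,

$$|\langle\overline OX\rangle_\beta|\le w_\beta\|O\|\|X\|. \tag{2}$$

This is the mechanism of Ref. [6]. Our main results bound $w_\beta$.

**Theorem 1.** *In model (a), let $J/\gamma$ and $\Delta/\gamma$ be algebraically independent over $\mathbb Q$. For all sufficiently large even $L$ and all real $\beta$,*

$$w_\beta\le\exp\left(-\frac{L}{500\ln^2L}\right).$$

The hypothesis holds for Lebesgue-almost all couplings. It allows arbitrarily strong tilts and arbitrarily weak interactions.

**Theorem 2.** *In models (b) and (c), fix any $J\ne0$, any $\Delta\ne0$ and any even $L$. The spectrum is nondegenerate for all $h$ outside the zero set of a nonzero polynomial. In particular, $w_\beta=0$ almost surely whenever $h$ has a probability density.*

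Complete proofs are in the Supplementary Material (SM). The idea of Theorem 1 is as follows. A degeneracy at generic couplings comes from a repeated factor $f$ of the characteristic polynomial. At $\Delta=0$ the levels are $\sum_kd_k\epsilon_{x_k}$, with $d_k\in\{0,\pm1\}$. We show that the Galois group of the single-particle energies $\epsilon_{x_k}$ consists of all signed permutations. (See Ref. [11] for Galois groups of random tridiagonal matrices.) The highest level of $f$ therefore has $d=(0,\dots,0,1,\dots,1)$, and it is well separated from the other levels of $f$.

The Helton–Vinnikov theorem [12] makes $f$ the characteristic polynomial of an auxiliary Hamiltonian, so this separation bounds the curvature of the level in $\Delta$. In the actual chain, the same level is repelled by nearly resonant levels just below it. The two facts are compatible only if $d$ has very few zeros, a case we exclude directly, or atypically many.

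For Theorem 2 we send fields to infinity and remove one rung at a time. The only obstruction is a degenerate level independent of all the fields, which the interaction rules out.

*Applications.*—Following Ref. [6], set $G_{xy}(t)=\langle S^z_x(t)S^z_y\rangle_0$ and

$$\sigma^2_y(t)=\sum_x(x-y)^2\,[G_{xy}(t)-G_{xy}(0)].$$

The positive MSD $\sigma^2_{y,\rm abs}$ has the bracket replaced by its absolute value. Let $M_B$ be the magnetization of the central block $B$, formed by the rungs $k\le\lfloor n/2\rfloor$.

**Theorem 3.** *For the couplings of Theorem 1, or the fields of Theorem 2, the following hold as $L\to\infty$.*

*(i) Uniformly over all sites $y$, $\ \overline{\sigma^2_{y,\rm abs}}\ge(1-o(1))L^2/192$.*

*(ii) If $|y|=o(\sqrt L)$, then $\overline{\sigma_y^2}=(1+o(1))L^2/48$. In the Stark chain, uniformly over all $y$,*

$$\overline{\sigma_y^2}=\frac{L^2}{48}-\frac{y^2}4+O(L^{3/2}). \tag{3}$$

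*(iii) For every $b<\infty$ there is $c_b>0$ such that, whenever $|\beta|(|J|+|\Delta|+\max_k|h_k|)\le b$,*

$$\overline{\langle(M_B(t)-M_B)^2\rangle_\beta}\ge c_bL .$$

Reference [6] asks for $L^2$ scaling at every site. Part (i) proves it for the positive MSD. Equation (3) shows that it fails for the signed MSD, which changes sign near $|y|=L/\sqrt{12}$. The cause is the approximate conservation of the dipole moment [13].

By part (iii), the net magnetization passing through the two bonds at the ends of $B$ has an extensive variance. For bounded disorder this holds at every nonzero temperature. For the Stark chain it holds for all $\beta=O(1/L)$, the range in which $E/L^2$ sweeps the interior of the spectrum.

*Discussion.*—We have established infinite-time spin transport in three models without any hypothesis on their spectra. In particular, one interacting bond delocalizes two mirror-image Anderson insulators in this sense, as proposed in Ref. [6].

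As in that work, the long-time limit is taken before $L\to\infty$. We obtain no transport time and do not prove thermalization. The transport may proceed by very slow tunneling between symmetry-related states, as in a mirror glass [14].

Theorem 1 leaves open whether the pure Stark chain has any degenerate levels at generic couplings, and it does not cover rational couplings. Theorem 2 removes both limitations once arbitrarily weak antisymmetric disorder is added to the tilt.

### References

1. D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
2. M. Schulz, C. A. Hooley, R. Moessner and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019); E. van Nieuwenburg, Y. Baum and G. Refael, PNAS **116**, 9269 (2019).
3. W. Morong *et al.*, Nature **599**, 393 (2021); S. Scherg *et al.*, Nat. Commun. **12**, 4490 (2021).
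4. W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.
5. C. Shang, D. Kim and T. Kuwahara, arXiv:2612.05813.
6. B. Kloss, J. C. Halimeh, A. Lazarides and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023); arXiv:2208.13793.
7. J. P. Keating, N. Linden and H. J. Wells, arXiv:1403.1121.
8. N. Shiraishi and H. Tasaki, arXiv:2310.18880.
9. J. Basso, S. Ganguly, A. Sinclair, N. Srivastava, Z. Stier and T.-D. Vuong, arXiv:2510.07267.
10. M. Schecter and T. Iadecola, arXiv:1801.03101.
11. L. Bary-Soroker, D. Garzoni and S. Sodin, arXiv:2502.17218.
12. J. W. Helton and V. Vinnikov, Commun. Pure Appl. Math. **60**, 654 (2007); A. S. Lewis, P. A. Parrilo and M. V. Ramana, Proc. Amer. Math. Soc. **133**, 2495 (2005).
13. G. Zisling, D. M. Kennes and Y. Bar Lev, Phys. Rev. B **105**, L140201 (2022); S. Nandy *et al.*, Phys. Rev. B **109**, 115120 (2024).
14. T. Iadecola and M. Schecter, arXiv:1805.05360.
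15. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, §§9.6–9.63.
16. N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. **16**, 109 (1965).
17. H. Davenport, *Multiplicative Number Theory*, Ch. 22.
18. T. Kato, *Perturbation Theory for Linear Operators*, §II.6.

---

# Supplementary Material

We write $\kappa=J/2$ and $s=\kappa^2$. A sublattice rotation changes the sign of $\kappa$. Factors of characteristic polynomials are taken monic in $E$. We use repeatedly that if a polynomial has total degree equal to its degree in one variable, then so does each of its factors.

## I. The noninteracting chain

The Jordan–Wigner transformation maps $H_0$ to free fermions with a tridiagonal single-particle matrix $\mathsf h$. Label its eigenvalues $\epsilon_x$ by the sites, in increasing order, and let $\psi_x$ be real normalized eigenvectors. The orthogonal map

$$(R\psi)(x)=(-1)^{x-1/2}\psi(-x)$$

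satisfies $R\mathsf hR^{-1}=-\mathsf h$ and $R^2=-1$. Thus $\epsilon_{-x}=-\epsilon_x$, and $R$ rotates the plane spanned by $\psi_{\pm x_k}$ through a right angle.

In Secs. I–IV, rung $k$ means this pair of orbitals. A Slater determinant has a *pattern* $d$, where $d_k$ is the occupation of $\psi_{x_k}$ minus that of $\psi_{-x_k}$. Its energy is

$$E_d=\sum_kd_k\epsilon_{x_k}. \tag{S1}$$

A rung with $d_k=0$ is *paired*. It is either full ($\tau_k=+$) or empty ($\tau_k=-$). At zero magnetization the number $z(d)$ of paired rungs is even, and half of them are full. Let $\Pi_d$ project onto the states with pattern $d$.

For the Stark chain we set $\gamma=1$. The characteristic polynomial of $\mathsf h$ is then a Lommel polynomial [15]:

$$\phi(E,s)=\sum_{j=0}^n\binom{n+j}{2j}(-s)^{n-j}\prod_{i=1}^j(E^2-x_i^2). \tag{S2}$$

Its roots are simple at $s=0$, so $\epsilon_x\in\mathbb Q[[s]]$ with $\epsilon_x(0)=x$. They continue analytically along $s\ge0$.

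Put $\eta_k=\epsilon_{x_k}-x_k$ and $q=n+1-k$. Uniformly for $0<\kappa\le n^{-2}$ and large $n$,

$$\eta_k=\frac{s^q}{q!\,(q-1)!}\,[1+O(n\kappa)]. \tag{S3}$$

To see this, evaluate (S2) at $E=x_k$. Only the terms $j\le k-1$ survive, and lowering $j$ by one multiplies their modulus by at most $s$. Hence

$$\phi(x_k,s)=(-s)^q\,\frac{(n+k-1)!}{q!}\,[1+O(s)].$$

On the other hand, $|\epsilon_x-x|\le2\kappa$ gives

$$\prod_x(x_k-\epsilon_x)=(-1)^q\eta_k\,(q-1)!\,(n+k-1)!\,[1+O(n\kappa)].$$

Comparing the two expressions proves (S3). The $\eta_k$ vanish to different orders in $s$, so different patterns give different series $E_d$.

## II. Galois group of the Stark ladder

**Lemma 1.** *For large $n$, the Galois group $\mathcal G$ of $\phi$ over $\mathbb Q(s)$ consists of all signed permutations of $\epsilon_{x_1},\dots,\epsilon_{x_n}$.*

*Proof. Step 1: transitivity on rungs.* Write $\phi=\Phi(E^2,s)$. The polynomial $\Phi(Y,s)$ has total degree $n$, and $\Phi(\frac14,s)=(-s)^n$. So a factor of degree $n_1>0$ must reduce at $Y=\frac14$ to a multiple of $s^{n_1}$. Two such factors would make $\frac14$ a double root of $\Phi(Y,0)$, which it is not. Hence $\Phi$ is irreducible.

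*Step 2: denominators.* Let $p$ be an odd prime. The shift $\eta=\epsilon_x-x$ solves

$$\eta=\cfrac{s}{\eta+1-\cfrac{s}{\eta+2-\cdots}}+\cfrac{s}{\eta-1-\cfrac{s}{\eta-2-\cdots}},$$

where the two fractions terminate at the left and right ends of the chain, respectively. If both are cut off before depth $p$, the solution has $p$-integral coefficients. Restoring the remaining levels changes it only at order $s^p$ and higher.

If $x-p$ is a site and $x+p$ is not, the change is $s^p/[p\,(p-1)!^2]+O(s^{p+1})$. In that case

$$\epsilon_x\notin\mathcal R_p:=\mathbb Z_p[[s]]. \tag{S4}$$

The ring $\mathcal R_p$ is a complete local unique factorization domain. By Hensel's lemma, $\phi$ splits over $\mathcal R_p$ into one factor for each residue class of sites modulo $p$. The Galois group $\mathcal G_p$ over the fraction field of $\mathcal R_p$ is therefore a subgroup of $\mathcal G$ preserving each residue class.

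*Step 3: transpositions.* Let $n<p<2n$. Each residue class is a single site or a pair $\{x,x-p\}$ with $0<x<p$. Up to reflection, we may assume $x\ge p/2$. The discriminant of the pair is $\delta_x=(\epsilon_x+\epsilon_{p-x})^2\in\mathcal R_p$.

Put $q=n+\frac12-x$, so that $2q\le2n+1-p<p$. Equation (S3) and Step 2 give

$$\delta_x\equiv(p+s^qu)^2\pmod{s^p\mathcal R_p},$$

with $u$ a unit. It follows that $p\nmid\delta_x$. It also follows that every zero of $\delta_x$ in the open unit disk of $\overline{\mathbb Q}_p$ satisfies $|s|_p^q=|p|_p$, since otherwise the square dominates the remainder. Different $x$ have different $q$. By Weierstrass preparation, the $\delta_x$ are pairwise coprime.

Suppose that a nonempty product of distinct $\delta_x$ is a square. Then each of its factors is a unit times a square. Since $\delta_x(0)=p^2$, the unit has a square constant term, so it is itself a square. Thus $\epsilon_x-\epsilon_{x-p}\in\mathcal R_p$. The sum $\epsilon_x+\epsilon_{x-p}$ is also in $\mathcal R_p$, which contradicts (S4).

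The square roots of the $\delta_x$ can therefore be negated independently by elements of $\mathcal G_p$. For $x=p/2$ this changes the sign of a single rung. By Step 1, $\mathcal G$ contains all sign changes. The other $x$ give the rung transpositions

$$k\leftrightarrow p+1-k,\qquad p+1-n\le k\le n. \tag{S5}$$

*Step 4: connectivity.* Write $k\sim l$ if $k=l$ or if the transposition of rungs $k$ and $l$ is induced by $\mathcal G$. This is an equivalence relation. Its classes, which we call blocks, are permuted transitively and so have equal sizes. We must show that there is only one block.

Let $I$ be the set of integers in $[n/5,n]$. For primes $p<p'$ in $(n,1.1n)$, Eq. (S5) shows that the block label has period $p'-p$ on $I$. A sequence with periods $g_1,g_2$ and length at least $g_1+g_2$ has period $\gcd(g_1,g_2)$ [16]. So the label has period $g$, the greatest common divisor of all these prime differences.

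The prime number theorem gives $g=O(\ln n)$. For such moduli the Siegel–Walfisz theorem [17] says that the primes in $(n,1.1n)$ are asymptotically equidistributed among the reduced residue classes. They all lie in one class modulo $g$, so $g=2$. Each block thus has more than $n/3$ elements. If there are two blocks, parity distinguishes them on $I$.

To exclude this, take a prime $\ell\in(0.7n,0.8n)$. The sites $\pm\ell/2$ form a residue class. Hence $\mathcal G_\ell$ fixes the rung $(\ell+1)/2$, and so preserves both blocks. The root $\epsilon_{x_n}$ is integral over $\mathcal R_\ell$, so by (S4) it is not in the fraction field. Some element of $\mathcal G_\ell$ therefore sends it to $\epsilon_{x_n-\ell}$ or $\epsilon_{x_n-2\ell}$. These belong to the rungs $n-\ell$ and $2\ell+1-n$. Both lie in $I$ and have parity opposite to $n$, a contradiction. ∎

## III. Level curvature and matrix elements

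For real symmetric $A$ and $B$, Rellich's theorem [18] provides eigenvalues and orthonormal eigenvectors of $A+\Delta B$ that are analytic in real $\Delta$. The roots of any factor of the characteristic polynomial are a subset of these branches.

Consider a branch $E^{(0)}+\Delta E^{(1)}+\Delta^2E^{(2)}+\cdots$ whose eigenvector is $v$ at $\Delta=0$. Let $\Pi_\lambda$ be the spectral projectors of $A$. The first-order equation gives $\Pi_{E^{(0)}}(B-E^{(1)})v=0$. Hence, even at a degenerate level,

$$E^{(2)}=\sum_{\lambda\ne E^{(0)}}\frac{\|\Pi_\lambda Bv\|^2}{E^{(0)}-\lambda}. \tag{S6}$$

**Lemma 2.** *Let the real polynomial $f(E,\Delta)$ divide $\det(E-A-\Delta B)$. Suppose that a root $E^{(0)}$ of $f(E,0)$ is at distance at least $g$ from all its other distinct roots. Then every branch of $f$ through $E^{(0)}$ has $|E^{(2)}|\le\|B\|^2/g$.*

*Proof.* The homogenization $F(E,a,\Delta)$ of $f$ divides $\det(E-aA-\Delta B)$. It is therefore a real ternary form, monic in $E$, with only real roots in $E$ for all real $(a,\Delta)$. The Helton–Vinnikov theorem [12] states that every such form equals $\det(E-aA'-\Delta B')$ for real symmetric $A'$ and $B'$. Setting $a=0$ gives $\|B'\|\le\|B\|$. Now apply (S6) to $A'+\Delta B'$. ∎

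Up to a constant and one-body terms, the interaction in model (a) is $\sum_x(c_xc_{x+1})^\dagger c_xc_{x+1}$. In terms of the orbital annihilators $b_\alpha$,

$$c_xc_{x+1}=\sum_{\alpha<\alpha'}W_{\alpha\alpha'}(x)\,b_\alpha b_{\alpha'},\qquad W_{\alpha\alpha'}(x)=\psi_\alpha(x)\psi_{\alpha'}(x+1)-\psi_\alpha(x+1)\psi_{\alpha'}(x).$$

**Lemma 3.** *Let $\kappa=n^{-2}$. Let $\alpha_1<\alpha_2<\alpha_3<\alpha_4$ be sites with $\alpha_1+\alpha_4=\alpha_2+\alpha_3$, and put $r=\alpha_2-\alpha_1$ and $j=\alpha_3-\alpha_1-1$. Then, uniformly,*

$$\Big|\sum_xW_{\alpha_1\alpha_4}(x)W_{\alpha_2\alpha_3}(x)\Big|=[1+O(1/n)]\,U(j,r),\qquad U(j,r)=\frac{s^j}{j!^2}\binom{2j}{j-r}.$$

*Proof.* For $x<\alpha$, the ratio $\rho_x=\psi_\alpha(x)/\psi_\alpha(x+1)$ obeys $\rho_x=\kappa/(\epsilon_\alpha-x-\kappa\rho_{x-1})$. Induction from the left end gives $\rho_x=[1+O(\kappa)]\,\kappa/(\alpha-x)$. The right tail is analogous, with negative ratios. Define $\pi(y)=\kappa^{|y|}/|y|!$. With a suitable overall sign,

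$$\psi_\alpha(x)=(-1)^{\max(x-\alpha,0)}\,\pi(x-\alpha)\,[1+O(1/n)].$$

Since $\pi$ is log-concave, $|W_{\alpha\alpha'}(x)|\le3\pi(x-\alpha)\pi(\alpha'-x-1)$ for all $x$. For $\alpha\le x<\alpha'$ the first term of $W$ dominates, and

$$W_{\alpha\alpha'}(x)=(-1)^{x-\alpha}\pi(x-\alpha)\pi(\alpha'-x-1)\,[1+O(1/n)].$$

The summands with $\alpha_2\le x<\alpha_3$ thus have a common sign. Up to a factor $1+O(1/n)$, their moduli are

$$T(x)=\pi(x-\alpha_1)\,\pi(x-\alpha_2)\,\pi(\alpha_3-x-1)\,\pi(\alpha_4-x-1).$$

These add up to $s^jj!^{-2}\sum_i\binom j{i+r}\binom ji=U(j,r)$. Each step away from this interval multiplies $T$ by at most $L\kappa^2$, so the remaining summands fit into the error term. ∎

## IV. Degeneracies of the Stark chain

Let $\chi=\det(E-H)\in\mathbb Q[E,s,\Delta]$. A factor $f$ *contains* the pattern $d$ if $E_d$ is a root of $f(E,s,0)$.

**Proposition 4.** *Let $n$ be large and $f^2\mid\chi$. Then every pattern contained in $f$ satisfies*

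$$z(d)>z_*:=\frac n2+\frac n{20\ln n}.$$

*Proof.* Let $2m$ be the least value of $z$ among the patterns of $f$, and suppose that $2m\le z_*$. By Lemma 1, $f$ contains the pattern $d^*$ with $d^*_k=0$ for $k\le2m$ and $d^*_k=1$ for $k>2m$. Divisibility is an identity in $s$, so we may seek a contradiction at the auxiliary value $\kappa=n^{-2}$.

*Step 1: an upper bound on the curvature.* Write $E_d=D(d)+\sum_kd_k\eta_k$, with $D(d)=\sum_kd_kx_k$. The values of $D$ differ by integers. By (S3), $\sum_k\eta_k=O(s)$ and $0<\eta_{k-1}\le s\eta_k$. In particular, all $E_d$ are distinct at this value of $\kappa$.

Among patterns with $z\ge2m$, the pattern $d^*$ is the unique maximizer of $D$. So $E_{d^*}$ is at distance at least $\frac12$ from the other roots of $f$ at $\Delta=0$. Choose a branch of $f$ through $E_{d^*}$, with initial unit eigenvector $v=\Pi_{d^*}v$. Since $\|V\|\le n$, Lemma 2 and (S6) give

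$$\sum_{d\ne d^*}\frac{\|\Pi_dVv\|^2}{E_{d^*}-E_d}\le2n^2. \tag{S7}$$

This sum includes the patterns that $f$ does not contain.

*Step 2: the signs of the terms.* There are three kinds of terms in (S7).

- If $D(d)\ne D(d^*)$, the denominator has modulus at least $\frac12$. These terms total at least $-2n^2$.

- Suppose that $D(d)=D(d^*)$ and only rungs $k\le2m$ change. Their number is even and cannot be two, so a nonzero term changes exactly four. Only the quartic part of $V$ restricted to the orbitals of the rungs $k\le2m$ contributes. On the Fock space of these orbitals, $R$ preserves that operator, fixes every state with all rungs paired, and negates patterns. Negating $d_1,\dots,d_{2m}$ therefore preserves the numerator and negates the denominator. These terms cancel exactly.

- Suppose that $D(d)=D(d^*)$ and the outermost changed rung is $a>2m$. Then $d_a<d_a^*$, so $0<E_{d^*}-E_d\le3\eta_a$. These terms are nonnegative.

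Every pattern of the third kind consequently satisfies

$$\|\Pi_dVv\|^2\le12n^2\eta_a. \tag{S8}$$

*Step 3: explicit transitions.* Take rungs $k_1<k_2<k_3\le2m$ such that $a=k_2+k_3-k_1$ lies in $(2m,n]$. Change $d^*$ by setting

$$(d_{k_1},d_{k_2},d_{k_3},d_a)=(-1,1,1,0).$$

The result is a pattern of the third kind. Fix a sign $\tau$. Let $v^{(i)}$ be the component of $v$ in which rung $k_i$ has sign $\tau$ and the other two rungs of the triple have sign $-\tau$.

Four rungs change, so exactly one fermion operator acts on each. For $\tau=+$, the processes that leave rung $a$ empty are as follows.

| Acts on | Annihilates | Creates | Modulus, up to $1+O(1/n)$ |
|---|---|---|---|
| $v^{(1)}$ | $x_{k_1},\ x_a$ | $x_{k_2},\ x_{k_3}$ | $U(j,k_2-k_1)$ |
| $v^{(2)}$ | $-x_{k_2},\ x_a$ | $-x_{k_1},\ x_{k_3}$ | $U(j',k_2-k_1)$ |
| $v^{(3)}$ | $-x_{k_3},\ x_a$ | $-x_{k_1},\ x_{k_2}$ | $U(j',k_3-k_1)$ |

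Here $j=k_3-k_1-1$ and $j'=k_2+k_3-2\ge j+2$. For $\tau=-$, reflect the orbitals and exchange creation with annihilation. This leaves the last column unchanged.

Call the three moduli $u_i$. The part of $\Pi_dVv$ in which rung $a$ has sign $-\tau$ is a sum of three vectors with norms $u_i\|v^{(i)}\|$. Hence, for each $i$,

$$u_i\|v^{(i)}\|\le\sqrt{12n^2\eta_a}+\sum_{l\ne i}u_l\|v^{(l)}\|. \tag{S9}$$

*Step 4: the case $m\ge3$.* Every string of $m$ plus signs and $m$ minus signs has a triple with $\tau_{k_1}\ne\tau_{k_2}=\tau_{k_3}$, of the form $(k,k+1,2m)$ or $(k,k+2,2m-1)$ with $k\ge m-2$. To check this, assume $\tau_{2m}=+$.

- If $\tau_{2m-1}=+$, use the first form, with $k$ the position of the last minus.
- If the final plus follows a run of at least three minuses, use the second form, with $k$ the position of the plus preceding that run.
- If it follows a run of one or two minuses, use the first form, with $k$ the position of the last minus before that run.

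All these triples have $a=2m+1$, $k_2-k_1\le2$ and $j\le m+1$. There are at most $4n$ choices of triple and sign, so one choice has $\|v^{(1)}\|\ge(4n)^{-1/2}$. Stirling's formula gives

$$u_1\ge c\,n^{-1/2}\frac{(4s)^j}{j!^2},\qquad u_2,u_3\le\frac{2(4s)^{j+2}}{j!^2}.$$

Since $s=n^{-4}$, the last sum in (S9) is negligible for $i=1$. Put $q=n-2m$ and $\theta=4m-n$. Squaring (S9), and using $j\le m+1$ and (S3), we obtain

$$16^m\,s^{\theta}\left(\frac{q!}{m!^2}\right)^2\le n^C, \tag{S10}$$

with an absolute constant $C$.

If $\theta\le0$, then $q!\ge(2m)!\ge m!^2$, and the left side is at least $2^n(2s)^\theta\ge2^n$. If $\theta>0$, then $q!\ge(2m)!\,n^{-\theta}$ and $\theta\le n/(10\ln n)$. The left side is then at least $2^nn^{-6\theta}\ge2^ne^{-0.6n}$. Both bounds grow exponentially, which contradicts (S10).

*Step 5: the case $m=2$.* Here $a\le6$, so $\eta_a$ is smaller than any fixed power of $s$. We apply (S9) three times, each time with both signs $\tau$.

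- The triple $(2,3,4)$ has $(j,j')=(1,5)$. Taking $i=1$, the amplitudes of $v$ on $(--++)$ and $(++--)$ are $O(s^4)$.
- The triple $(1,2,4)$ has $(j,j')=(2,4)$. Taking $i=1$, the amplitudes on $(-+-+)$ and $(+-+-)$ are $O(s^2)$.
- The triple $(1,3,4)$ has $(j,j')=(2,5)$. Taking $i=2$, the amplitudes on $(+--+)$ and $(-++-)$ are $s^{-5}\,O(s^2s^4+s^5s^2)=O(s)$.

This contradicts $\|v\|=1$.

*Step 6: the case $m\le1$.* Since $f^2\mid\chi$, two branches through $E_{d^*}$ coincide identically. For $m=0$ there is only one branch. For $m=1$ there are two, and their slopes are the eigenvalues of the $2\times2$ matrix $\Pi_{d^*}V\Pi_{d^*}$. Its off-diagonal entry is nonzero by Lemma 3, applied to $(-x_2,-x_1,x_1,x_2)$. So the slopes differ. ∎

*Proof of Theorem 1.* The product of the distinct irreducible factors of $\chi$ has a nonzero discriminant in $\mathbb Q[s,\Delta]$. This discriminant cannot vanish at algebraically independent couplings. Every degenerate level is therefore a root of a repeated factor.

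Follow all branches to $\Delta=0$ at the given value of $s$. Each moves by at most $n|\Delta|$. By Proposition 4, those belonging to repeated factors end at levels $E_d$ with $z(d)>z_*$, counted with at most the multiplicity of the pattern $d$. Thus

$$w_\beta\le e^{2n|\beta\Delta|}\ \mathbb P(z>z_*\mid\text{zero magnetization}),$$

where $\mathbb P$ is the Gibbs distribution of $H_0$ on the whole Fock space. Under $\mathbb P$ the rungs are independent. Rung $k$ is paired with probability $p_k=(1+\cosh\beta\epsilon_{x_k})^{-1}\le\frac12$, and its two signs are equally likely.

The probability that $z$ is even is $\frac12[1+\prod_k(1-2p_k)]\ge\frac12$. Also $2^{-z}\binom z{z/2}\ge1/(n+1)$ for even $z\le n$. Removing the conditioning therefore costs a factor of at most $2n+2$.

For $|\beta|\le n^{-1/2}$, Hoeffding's inequality gives

$$w_\beta\le(2n+2)\exp\left(2|\Delta|\sqrt n-\frac n{200\ln^2n}\right).$$

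For $|\beta|>n^{-1/2}$, use $p_k\le2e^{-|\beta|(x_k-2|\kappa|)}$. Any set of more than $n/2$ rungs has $\sum x_k\ge n^2/8$. A union bound over these sets gives

$$w_\beta\le(2n+2)\,4^n\exp\left[-|\beta|\left(\frac{n^2}8-2|\kappa|n-2|\Delta|n\right)\right].$$

For large $n$, both bounds are below $\exp[-L/(500\ln^2L)]$. ∎

## V. Nondegeneracy of the disordered chains

In this section rungs and patterns refer to spin configurations. Thus $d_k$ is the eigenvalue of $\hat d_k$, and a paired rung is $\uparrow\uparrow$ or $\downarrow\downarrow$. Fix $\kappa,\Delta\ne0$ and let $\chi(E,h)=\det(E-H)$. It suffices to show that $\chi$ has no repeated factor in $\mathbb C[E,h]$, because its discriminant is then a nonzero polynomial in $h$.

The top-degree part of $\chi$ is the product of $E-h\cdot d$ over all configurations. A factor $f$ therefore has top-degree part $\prod_d(E-h\cdot d)^{N(d)}$. We now say that $f$ *contains* $d$ if $N(d)>0$.

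For $u\in\mathbb R^n$ and real $\nu$, let $H_{u,\nu}$ be the principal submatrix of $H$ on the configurations with $u\cdot d=\nu$. Let $f_{u,\nu}$ be the leading coefficient in $\lambda$ of $f(E+\lambda\nu,h+\lambda u)$. The degree in $\lambda$ is at least $\sum_{u\cdot d\ne\nu}N(d)$. For $f=\chi$, expanding the determinant gives equality, and $\chi_{u,\nu}\propto\det(E-H_{u,\nu})$. Degrees add, so equality holds for every factor. This has two consequences.

**(F1)** If $f^r\mid\chi$, then $f_{u,\nu}^r\mid\det(E-H_{u,\nu})$. The patterns of $f_{u,\nu}$ are exactly those patterns of $f$ with $u\cdot d=\nu$.

**(F2)** If $f$ contains only $d=0$, then $f$ is independent of $h$.

Call a number $E_0$ a *flat level* of multiplicity $r\ge1$ if $(E-E_0)^r$ exactly divides $\chi$. By (F1), it is also a flat level of each $H_{u,0}$, with multiplicity at least $r$. These statements hold in any magnetization sector, and also with fixed boundary fields.

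**Lemma 5.** *At zero magnetization, a flat level of model (b) or (c) has multiplicity one.*

*Proof.* We start with a positivity argument. Take $h_k=3^k\lambda$ with $\lambda$ large. By (S1), all nonzero eigenvalues of $H_0$ then exceed $|\Delta|$ in modulus. For an orthogonal projector $Q$ and real $g$ with $0<|g|\le|\Delta|$,

$$(H_0+gQ)\psi=0\quad\Longrightarrow\quad Q\psi=H_0\psi=0. \tag{S11}$$

Indeed, $Q\psi$ lies in the range of $H_0$. With the inverse taken on that range, $\|Q\psi\|^2=-g\langle Q\psi,H_0^{-1}Q\psi\rangle$, which forces $Q\psi=0$.

*Model (c).* Choosing $u$ with rationally independent entries shows that $E_0=\Delta/4$. Then $H-E_0=H_0-\frac\Delta2\hat d_1^2$. By (S11), an eigenvector satisfies $\hat d_1\psi=H_0\psi=0$.

Let $T_0$ be the central hopping term, and $T_k$ the hopping between rungs $k$ and $k+1$. Suppose that rungs $1,\dots,k$ are paired in $\psi$, and that $T_0,\dots,T_{k-1}$ annihilate $\psi$. This holds for $k=1$. The part of $H_0\psi$ with rung $k$ unpaired is $T_k\psi$, so $T_k\psi=0$.

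If rung $k+1$ is unpaired, $T_k$ exchanges the two rungs, and so acts injectively. If it is paired, the image has both rungs unpaired. The two images are orthogonal, so rung $k+1$ is paired in $\psi$. This continues the induction.

Finally, $T_k$ maps $(\uparrow\uparrow,\downarrow\downarrow)$ and $(\downarrow\downarrow,\uparrow\uparrow)$ to the same nonzero vector, so their amplitudes in $\psi$ are opposite. Adjacent exchanges connect all fully paired configurations of zero magnetization. Hence $\psi$ is unique up to a scalar.

*Model (b).* Let $H_n^\pm$ be the chain with Ising couplings $\Delta$ to two additional frozen spins at its ends, both up or both down. We claim that $H^\pm_n$ has no flat level in any sector that is not fully polarized. For $n=1$ the levels are a constant plus $\pm\sqrt{h_1^2+\kappa^2}$, so the claim holds.

For $n\ge2$, take $u=e_n$ and $\nu=0$. Up to additive constants, the submatrix is the direct sum of a sector of $H^+_{n-1}$ and a sector of $H^-_{n-1}$. By induction, a flat level must come from a fully polarized inner chain. Applying $P$ if necessary, we may assume that there are exactly two down spins, and that $E_0$ is the Ising energy with both on rung $n$.

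Suppose first that the frozen spins are up. Then $H_n^+-E_0=H_0+\Delta Q$, where $Q$ projects onto adjacent down spins. By (S11), $H_0\psi=0$, and the amplitude $\psi(x,y)$ vanishes at separation $y-x=1$. If it vanishes at all separations up to $r$, the equation at $(x,x+r)$ reads

$$\psi(x-1,x+r)+\psi(x,x+r+1)=0.$$

Starting from the left end, it vanishes at separation $r+1$ too. So $\psi=0$.

Suppose next that the frozen spins are down. Take $u_{n-1}=u_n$, with the entries of $u$ otherwise rationally independent, and measure energies from $E_0$. The configurations with both down spins on one rung $k\le n-2$ are isolated in $H_{u,0}$, with energy $-\Delta$ or $-2\Delta$. The remaining four have one down spin on the outer two sites of each half. They form a square with hopping $\kappa$ and diagonal entries

$$e_1=0,\qquad e_{2,3}=-\Delta\pm(h_n-h_{n-1}),\qquad e_4\in\{-\Delta,-2\Delta\},$$

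where $e_1$ and $e_4$ sit at opposite corners. The determinant of this block is

$$e_1e_2e_3e_4-\kappa^2(e_1+e_4)(e_2+e_3), \tag{S12}$$

which equals $2\kappa^2\Delta e_4\ne0$. This proves the claim.

Now return to free ends and zero magnetization. For $n\ge3$, the choice $u=e_n$ leaves inner chains that are not fully polarized, so there is no flat level. There is none for $n=1$ either. For $n=2$, take $u=(1,1)$ and measure $E$ from $-\Delta/4$. Formula (S12) gives the characteristic polynomial

$$E\left\{E\left[(E+\Delta/2)^2-(h_2-h_1)^2\right]-2\kappa^2(\Delta+2E)\right\}.$$

Its only flat level is $E=0$, which is simple. ∎

*Proof of Theorem 2.* We use induction on $n$. For $n=1$ the two levels are distinct. Let $n\ge2$, and suppose that $f^2\mid\chi$ with $f$ nonconstant. By (F2) and Lemma 5, $f$ contains a pattern $d\ne0$.

Suppose that $(d_k,d_{k+1})=(\pm1,0)$, and let $d'$ have these two entries exchanged. Choose $u_k=u_{k+1}$, with the entries otherwise rationally independent, and put $\nu=u\cdot d$. Only $d$ and $d'$ occur in $H_{u,\nu}$, and $T_k$ matches their configurations one to one. So $\det(E-H_{u,\nu})$ is a product of polynomials

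$$(E-h\cdot d-c)(E-h\cdot d'-c')-\kappa^2,$$

with constants $c$ and $c'$. Each is irreducible and contains both patterns. By (F1), $f$ contains $d'$.

Repeating this move, we find a pattern of $f$ with $d_n=\pm1$. Take $u=e_n$ and $\nu=d_n$. Then $H_{u,\nu}$ is $\pm h_n$ plus the same model on $n-1$ rungs at zero magnetization. In model (b), $h_{n-1}$ is shifted by $\pm\Delta/2$. By (F1), the shorter chain has a repeated factor, which contradicts the induction hypothesis. ∎

## VI. Infinite-time transport

We now prove Theorem 3. In all cases $w_\beta$ decays faster than any power of $L$. At $\beta=0$ we have $G_{yy}(0)=\frac14$, and $G_{xy}(0)=-1/[4(L-1)]$ for $x\ne y$.

*Part (i).* Put $g_x=\overline{G_{xy}}-G_{xy}(0)$. The operator $S_x^z+S^z_{-x}$ is odd under $P$. For $|x|\ne|y|$, Eq. (2) therefore gives

$$|g_x|+|g_{-x}|\ge\frac1{2(L-1)}-\frac{w_0}2.$$

Both of the sites $\pm x_k$ are at distance at least $|x_k-|y||$ from $y$, and $\sum_k(x_k-|y|)^2\ge n(n^2-1)/12$. The average of a modulus is at least the modulus of the average. Hence

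$$\overline{\sigma^2_{y,\rm abs}}\ge\frac{n(n^2-1)}{12}\left[\frac1{2(L-1)}-\frac{w_0}2\right]=(1-o(1))\frac{L^2}{192}.$$

*Part (ii).* Let $\hat D=\sum_xxS^z_x$. As in Ref. [6], expand $(x-y)^2$ and use that $\sum_xx^2S_x^z$ is odd under $P$. This gives

$$\overline{\sigma_y^2}=\frac{L(L+1)}{48}-\frac{Ly^2}{4(L-1)}+2y\,\big\langle(\hat D-\overline{\hat D})S^z_y\big\rangle_0+O(w_0L^3).$$

Time averaging is an orthogonal projection for the trace inner product. The third term is thus at most $|y|\langle\hat D^2\rangle_0^{1/2}=O(|y|L^{3/2})$ in modulus, which proves the first assertion.

In the Stark chain, put $K=H-\gamma\hat D$. Energy conservation gives $\gamma(\hat D-\overline{\hat D})=\overline K-K$. The hopping term has mean square at most $\kappa^2L$. Also $\langle V^2\rangle_0=O(L)$, because a product of four distinct $S^z$ has mean $3/[16(L-1)(L-3)]$. So $\langle K^2\rangle_0=O(L)$, and the third term is $O(|y|\sqrt L)$. This proves Eq. (3).

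*Part (iii).* The operator $M_B$ is odd under $P$, so Eq. (2) gives

$$\overline{\langle(M_B(t)-M_B)^2\rangle_\beta}=2\langle M_B^2\rangle_\beta+O(w_\beta L^2).$$

It remains to show that $\langle M_B^2\rangle_\beta\ge cL$. The constants below depend only on $b$.

Choose the sign of $\kappa$ so that $\beta\kappa\le0$. The Dyson expansion in the hopping then writes the partition function $Z$ as a positive measure on closed paths of spin configurations. The distribution of $M_B$ is that of the initial configuration of the path.

On one sublattice, choose $\lfloor n/2\rfloor$ disjoint pairs $(x,y)$ with $x\in B$ and $y\notin B$. Call a pair *idle* in a path if no hop touches it and its spins are opposite. Reversing an idle pair gives another allowed path, changes $M_B$ by one, and multiplies the weight by a factor between $C^{-1}$ and $C$.

Condition on everything except the orientations of the idle pairs. These orientations are then independent, since no two chosen sites are adjacent. Therefore $\langle M_B^2\rangle_\beta$ is at least a constant times the expected number of idle pairs.

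For a given pair, let $H'$ be the Hamiltonian of the other $L-2$ spins, with all terms touching the pair deleted. Let $Z'_M$ be its partition function at magnetization $M$. The deleted terms, multiplied by $\beta$, have bounded norm. Hence

$$\mathbb P(\text{idle})\ge\frac{c\,Z'_0}{Z'_{-1}+2Z'_0+Z'_1}.$$

To compare the sectors, consider the map $\mathcal E(X)=n^{-1}\sum_xS_x^+XS_x^-$, summed over the remaining sites. It is positive and unital from operators on the sector $M=0$ to operators on $M=1$. Moreover,

$$\mathcal E(H')=H'+\frac1n\sum_xS_x^+[H',S_x^-],$$

so $\|\beta(\mathcal E(H')-H')\|\le C$. Jensen's inequality, applied in each eigenvector of $\mathcal E(H')$, gives

$$e^{-C}Z_1'\le\operatorname{Tr}e^{-\beta\mathcal E(H')}\le\operatorname{Tr}\mathcal E(e^{-\beta H'})=\frac{n-1}nZ'_0.$$

The same bound holds for $Z'_{-1}$. Each pair is thus idle with probability bounded below, and $\langle M_B^2\rangle_\beta\ge cL$. ∎
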